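# Facets of high-dimensional random polytopes: the Gaussian formula and its fourth-moment correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the convex hull of $n$ independent points in $\mathbb R^d$ with i.i.d. coordinates, where $d/n\to\beta\in(0,1)$. For Gaussian coordinates, the expected number of facets is given by the volume of a regular spherical simplex. We determine the number of facets up to a factor $1+o(1)$ for every centered sub-Gaussian coordinate law with bounded density and vanishing third moment. Divided by the Gaussian expectation, it converges in $L^1$ to $\exp(-\kappa\tau^2/8)$, where $\kappa$ is the excess kurtosis and $\tau>0$ is an explicit function of $\beta$. Thus the facet number obeys a law of large numbers, and the Gaussian formula is asymptotically exact precisely when $\kappa=0$. The proof combines the second moment method with sharp asymptotics for random determinants whose rows are conditioned to lie in affine subspaces.

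## 1. Statement of main results

### 1.1. Introduction

Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^d$ whose coordinates are independent copies of a random variable $\xi$, and put
$$\mathcal P^\xi_{n,d}=\operatorname{Conv}(X_1,\dots,X_n).$$
For standard normal $\xi$ this is the Gaussian polytope $\mathcal P_{n,d}$. Write $f_{d-1}$ for the number of facets, and $\varphi,\Phi$ for the standard normal density and distribution function. It is known that
$$M_{n,d}:=\mathbb E f_{d-1}(\mathcal P_{n,d})=2\binom nd g_{n-d}\Big(\frac1d\Big)=2\binom nd\sqrt{\frac d{2\pi}}\int_{\mathbb R}\Phi^{n-d}(t)\,e^{-dt^2/2}\,dt. \tag{1.1}$$
Here $g_{n-d}(1/d)$ is the normalized volume of a regular spherical simplex, in the notation of Kabluchko and Zaporozhets [13]. They obtain (1.1) from their formula for absorption probabilities; for earlier derivations see [2, 5, 12]. These derivations depend on rotational invariance. Our aim is to find out what remains of (1.1) without it, in the proportional regime
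$$n\to\infty,\qquad d/n\to\beta\in(0,1). \tag{1.2}$$

This regime was studied by Vershik and Sporyshev [18] and by Donoho and Tanner [10]. On the basis of experiments, Donoho and Tanner [11] proposed that the phase transitions computed from the Gaussian face formulas are universal. Universality of the weak transition was proved by Bayati, Lelarge and Montanari [6] and by Oymak and Tropp [16]; see [1] for neighborliness. These results concern faces of dimension low enough that a typical set of sample points spans one. They do not count facets, because a given set of $d$ points spans a facet with exponentially small probability.

Asymptotics of the expected number of facets in growing dimension were found for the Gaussian law in [8, 14] and for the uniform law on the sphere in [7]. Brazitikos and Pafis [9] give bounds for product and log-concave measures. For limit theorems in fixed dimension we refer to [4]. We know of no asymptotically exact facet count under (1.2) for a non-Gaussian product law.

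### 1.2. The number of facets

We assume throughout that $\xi$ has a bounded density and that
$$\mathbb E\xi=\mathbb E\xi^3=0,\qquad \mathbb E\xi^2=1,\qquad \mathbb E e^{c\xi^2}<\infty\ \text{ for some } c>0.$$
Put $\kappa=\mathbb E\xi^4-3$. The function
$$\psi(t)=(1-\beta)\log\Phi(t)+\beta\log\varphi(t)$$
satisfies $\psi''\le-\beta$. Its maximizer $\tau=\tau(\beta)>0$ is the unique solution of
$$(1-\beta)\varphi(\tau)=\beta\tau\,\Phi(\tau). \tag{1.3}$$

**Theorem 1.1.** *Under (1.2),*
$$\frac{f_{d-1}(\mathcal P^\xi_{n,d})}{M_{n,d}}\longrightarrow \exp\Big(-\frac{\kappa\,\tau(\beta)^2}{8}\Big)\qquad\text{in }L^1.$$

In particular, the facet number divided by its own expectation tends to $1$ in probability. Applying the Laplace method to (1.1) gives the following explicit form.

**Corollary 1.2.** *Let $\tau_n=\tau(d/n)$. Under (1.2), both in probability and in expectation,*
$$f_{d-1}(\mathcal P^\xi_{n,d})\sim 2\binom nd\,\Phi^{n-d}(\tau_n)\,e^{-d\tau_n^2/2}\;\frac{e^{-\kappa\tau^2/8}}{\sqrt{1+\tau^2/(1-\beta)}}.$$

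**Example (the cube).** For uniform points in a cube we have $\kappa=-6/5$, and the limit in Theorem 1.1 is $e^{3\tau^2/20}$. For $n=2d$ this is approximately $1.039$.

**Remark.** Since $\tau^2\sim2\log(1/\beta)$ as $\beta\downarrow0$, the limit in Theorem 1.1 is $\beta^{\kappa/4+o(1)}$. For any fixed law with $\kappa\neq0$, the Gaussian formula is therefore off by an arbitrarily large factor when $\beta$ is small.

**Remark.** The polytope is a.s. simplicial, so the theorem also determines $f_{d-2}=df_{d-1}/2$. We do not treat faces of lower dimension, discrete laws, or laws with $\mathbb E\xi^3\ne0$.

### 1.3. Projections and conditioned determinants

The proof rests on two propositions, for which we need some notation. From now on $\beta$ stands for $d/n$, and $\psi,\tau$ are defined with this value. Put $m=n-d$. A quantity is *negligible* if it is $O(n^{-K})$ for every $K$, and $\tilde O$ hides powers of $\log n$. Constants $c,C$ do not depend on $n$. We write $\bar\chi_k=\sqrt k\,(1-\frac1{4k}+O(k^{-2}))$ for the expected length of a standard Gaussian vector in $\mathbb R^k$.

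A *frame* is a $d\times q$ matrix $\Theta$ with orthonormal columns, where $q\in\{1,2\}$. Denote its rows by $\Theta_j$, and put
$$b=\max_j|\Theta_j|,\qquad s=\sum_j|\Theta_j|^4.$$
The frame is *flat* if $b\le Cd^{-1/2}\log n$ and $s\le C/d$. It is *typical* if $b\le d^{-1/2}\log n$ and
$$\Big|d\sum_j\langle a,\Theta_j\rangle^4-3\Big|\le n^{-1/10}\quad\text{for all unit vectors }a\in\mathbb R^q.$$

Let $\sigma$ be the uniform probability measure on $\mathbb S^{d-1}$, so that $\int s\,d\sigma=3/(d+2)$. Lévy's concentration inequality for the $\ell_4$- and $\ell_\infty$-norms shows that a uniform frame is typical outside an event of negligible probability. (For $q=2$, five directions $a$ determine the quartic form.) It also gives
$$\sigma\{s>x\}\le2e^{-cd\sqrt x},\qquad x\ge C/d. \tag{1.4}$$

Let $X$ be a copy of $X_1$, and put $Y=\Theta^\top X$ and $X^\perp=X-\Theta Y$. For a unit vector $\theta$, let $\varphi_\theta$ and $\Phi_\theta$ be the density and distribution function of $\langle\theta,X\rangle$. Statements about densities and conditional laws are understood for almost every value of the argument. With $\varphi_q$ the standard Gaussian density on $\mathbb R^q$, define $H_k(a,y)$ by $H_k(a,y)\varphi_q(y)=\langle-a,\nabla\rangle^k\varphi_q(y)$. The usual Hermite polynomials are $H_k(y)=H_k(1,y)$.

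**Proposition 1.3.** *(a) There is $b_0>0$ such that, for all unit vectors $\theta$ with $b\le b_0$ and all $t$,*
$$|\Phi_\theta(t)-\Phi(t)|+|\varphi_\theta(t)-\varphi(t)|\le Cs,\qquad \varphi_\theta(t)\,\big|\mathbb E\big[|X|^2-d\mid\langle\theta,X\rangle=t\big]\big|\le C.$$
*(b) For a flat frame, the density of $Y$ equals*
$$\varphi_q(y)\Big(1+\frac\kappa{24}\sum_jH_4(\Theta_j,y)\Big)+\tilde O(d^{-3/2}).$$
*The same error bound holds after integration over a Borel subset of a line or of $\mathbb R^q$.*

Fix a flat frame and a point $y\in\mathbb R^q$ with $|y|\le C$. We consider two ways of conditioning $X$.

* *Type I.* The condition is $Y=y$. We put $a=1$.
* *Type II.* Here $q=2$, and the condition is $Y_1=y_1$, $Y_2<y_2$. We put $a=\Gamma^{-1/2}(1,Y_2)$, where $\Gamma$ is the conditional second moment matrix of $(1,Y_2)$.

In both cases $a$ takes values in $\mathbb R^\ell$ with $\ell\le2$, and $\mathbb Eaa^\top=I$. The conditioned vector $z=(a,X^\perp)$ is called a *row*. It lies in $V=\mathbb R^\ell\oplus\Theta^\perp\subset\mathbb R^\ell\oplus\mathbb R^d$. Put $h=\mathbb E|G|^2-q$, where $G$ is a standard Gaussian vector in $\mathbb R^q$ subject to the same condition as $Y$. Sums over $j$ always run over the $d$ coordinates of $\mathbb R^d$, and $\operatorname{Vol}_k$ is the volume of the parallelepiped spanned by $k$ vectors.

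**Proposition 1.4.** *Let $z,z_1,z_2,\dots$ be i.i.d. rows, and let $P$ be the orthogonal projection onto a $k$-dimensional subspace of $V$. The following statements hold uniformly in $\Theta$, $y$ and $P$.*

*(a) We have $\mathbb E|Pz|^2\le k+C$ and $\mathbb E|Pz|^4\le k^2+Ck$.*

*(b) If $k\ge cd$ and $\sum_j(P_{jj}-k/d)^2\le d^{9/10}$, then*
$$\mathbb E\operatorname{Vol}_k(Pz_1,\dots,Pz_k)\sim\bar\chi_1\cdots\bar\chi_k\,\exp\Big(\kappa\,\frac kd\Big(\frac h4-\frac18\Big)\Big).$$

*(c) If $l\le(1-c)d$ and $N=\dim V$, then*
$$\mathbb E\operatorname{Vol}_l(z_1,\dots,z_l)^2\sim N(N-1)\cdots(N-l+1)\exp\Big(\kappa\,\frac ld\,\frac h2\Big).$$
*Moreover, outside an event of negligible probability, all $\ell+d$ diagonal entries of the projection onto $V\cap\{z_1,\dots,z_l\}^\perp$ equal $1-l/d+O(d^{-1/5})$.*

Section 2 derives Theorem 1.1 from these propositions, which are proved in Sections 3 and 4.

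## 2. Proof of Theorem 1.1

Write $F=f_{d-1}(\mathcal P^\xi_{n,d})$ and $M=M_{n,d}$.

### 2.1. Reduction to integrals over hyperplanes

A facet has an index set $S$ of size $d$, an outer unit normal $\theta$ and a height $t$. Thus $\langle\theta,X_i\rangle=t$ for $i\in S$, and $\langle\theta,X_i\rangle<t$ for $i\notin S$. Let $\mathbb E_{\theta,t}$ denote expectation under these conditions; the points remain independent. The map $(\theta,t)\mapsto(\langle\theta,X_i\rangle-t)_{i\in S}$ has Jacobian
$$\Delta=\big|\det(1,X_i-t\theta)_{i\in S}\big|,$$
where the determinant is taken in $\mathbb R\oplus\theta^\perp$. In the Gaussian case its mean is $D=\sqrt d\,\bar\chi_1\cdots\bar\chi_{d-1}$. Note that $d!\le n^CD^2$. Put $Z=\int e^{n\psi(t)}dt$, which is of order $n^{-1/2}e^{n\psi(\tau)}$.

For any weight $W\ge0$ depending on the facet and the sample, the Blaschke–Petkantschin formula gives
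$$\frac1M\,\mathbb E\sum_{\text{facets}}W=\frac1Z\iint\Phi_\theta(t)^m\varphi_\theta(t)^d\,\frac{\mathbb E_{\theta,t}[W\Delta]}D\,dt\,\sigma(d\theta). \tag{2.1}$$
The normalization is fixed by the Gaussian case with $W=1$.

Now consider two facets $(S,\theta,t)$ and $(T,\theta',t')$ with $|S\cap T|=l$. Almost surely $\theta'\neq\pm\theta$. The numbers of indices lying in both sets, in $S$ only, in $T$ only, and in neither are
$$n_{11}=l,\qquad n_{10}=n_{01}=d-l,\qquad n_{00}=n-2d+l.$$
Let $w_{00}=\mathbb P[\langle\theta,X\rangle<t,\ \langle\theta',X\rangle<t']$, and put $w_{10}=\partial_tw_{00}$, $w_{01}=\partial_{t'}w_{00}$ and $w_{11}=\partial_t\partial_{t'}w_{00}$. The two systems of equations have joint Jacobian $\Delta\Delta'$. The same change of variables, that is, the coarea formula, therefore gives
$$\frac1{M^2}\,\mathbb E\sum_{S\ne T}W=\frac1{Z^2}\sum_{l<d}\pi_l\int\prod_{i,i'\in\{0,1\}}w_{ii'}^{n_{ii'}}\;\frac{\mathbb E_*[W\Delta\Delta']}{D^2}\,dt\,dt'\,\sigma(d\theta)\,\sigma(d\theta'). \tag{2.2}$$
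The sum on the left runs over ordered pairs of distinct facets. The expectation $\mathbb E_*$ imposes both sets of conditions, and $\pi_l=\binom dl\binom m{d-l}/\binom nd$.

We record three facts about the Gaussian weights. First,
$$M\ge e^{cn}. \tag{2.3}$$
Indeed, if the limit of $d/n$ is at most $1/2$, evaluate the integrand of (1.1) near the point $t\geq 0$ with $\Phi(t)=1-\lim d/n$, and use $1-\Phi(t)\le\frac12e^{-t^2/2}$. Otherwise evaluate it near $t=0$, and use $\binom nm\ge(n/m)^m$.

Second, let $\nu$ be the law which puts mass $\beta$ at $\tau$ and distributes the remaining mass as a standard normal variable conditioned to be less than $\tau$. By (1.3), $\int H_k\,d\nu=\beta(H_k(\tau)-\tau H_{k-1}(\tau))$. With $H:=\tau^2-1$, this gives
$$\int H_1\,d\nu=0,\qquad\int H_2\,d\nu=-\beta,\qquad\int H_4\,d\nu=-3\beta H. \tag{2.4}$$

The third fact will control both concentrated normals and correlated pairs of facets.

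**Lemma 2.1.** *For every real random variable $U$,*
$$(\mathbb E\Phi(U))^{1-\beta}(\mathbb E\varphi(U))^\beta\le\exp\big(\psi(\tau)-\pi\beta\operatorname{Var}\Phi(U)\big).$$

*Proof.* The function $I=\varphi\circ\Phi^{-1}$ satisfies $I\le(2\pi)^{-1/2}$ and $I''=-1/I\le-\sqrt{2\pi}$. With $p=\mathbb E\Phi(U)$ we get
$$\mathbb E\varphi(U)\le I(p)-\sqrt{\pi/2}\,\operatorname{Var}\Phi(U)\le I(p)\,e^{-\pi\operatorname{Var}\Phi(U)}.$$
Finally, $p^{1-\beta}I(p)^\beta\le e^{\psi(\tau)}$. ∎

### 2.2. Excluding atypical facets

Call a facet *typical* if $\theta$ is a typical frame and $|t-\tau|\le n^{-2/5}$.

**Lemma 2.2.** *The expected number of facets which are not typical is $o(M)$.*

*Proof.* Let $\Omega$ be the event that the matrix with rows $X_1,\dots,X_n$ has operator norm at most $C_1\sqrt n$. For large $C_1$ we have $\mathbb P[\Omega^c]\le4^{-n}$; see [19, Theorem 4.4.5]. Since $F\le2^n$, we may ignore $\Omega^c$. On $\Omega$ every facet satisfies $dt^2\le C_1^2n$. We therefore restrict (2.1) to $|t|\le C_0$.

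Let $\Sigma$ be the second moment matrix of $(1,X-t\theta)$ given $\langle\theta,X\rangle=t$. Then
$$(\mathbb E_{\theta,t}\Delta)^2\le d!\,\det\Sigma\le n^CD^2\,(\operatorname{tr}\Sigma/d)^d. \tag{2.5}$$

*Case 1: $s\le s_0$,* where $s_0\le b_0^4$ is a small constant. Proposition 1.3(a) gives $\varphi_\theta(t)\operatorname{tr}\Sigma/d\le\varphi_\theta(t)+C/d$. Since $s\ge1/d$, the integrand of (2.1) is at most
$$n^C(\Phi(t)+Cs)^m(\varphi(t)+Cs)^d\le n^Ce^{n\psi(t)+C_2ns}.$$
By (1.4), we can choose $s_0$ so small that $\int_{s\le s_0}e^{2C_2ns}\,d\sigma=O(1)$. The contribution of atypical $\theta$ is then negligible by the Cauchy–Schwarz inequality. The contribution of $|t-\tau|>n^{-2/5}$ is negligible because $\psi''\le-\beta$.

*Case 2: $s>s_0$.* Some coordinate, say the first, satisfies $\theta_1^2>s_0$. Write $X=(\xi_1,\dots,\xi_d)$ and solve $\langle\theta,X\rangle=t$ for $\xi_1$. The conditional law of $(\xi_2,\dots,\xi_d)$, multiplied by $\varphi_\theta(t)$, is then at most $C$ times the unconditional law. Hence $\varphi_\theta\le C$ and
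$$\varphi_\theta(t)\operatorname{tr}\Sigma/d\le\varphi_\theta(t)+Cd^{-1/2}.$$
By (2.5), the integrand of (2.1) is at most
$$n^C\,\Phi_\theta(t)^m\big(\varphi_\theta(t)+Cd^{-1/2}\big)^d. \tag{2.6}$$

For a small constant $\varepsilon<\sqrt{s_0}$, put $L=\{j:|\theta_j|>\varepsilon\}$ and $v=\sum_{j\in L}\theta_j^2\ge s_0$. Since $|L|\le\varepsilon^{-2}$, there are polynomially many possible sets $L$. For each fixed set, the sum defining $v$ has the $\mathrm{Beta}(|L|/2,(d-|L|)/2)$ law under $\sigma$. Thus, for fixed $\delta>0$,
$$\sigma\{v>1-\delta\}\le n^C\delta^{d/2},\qquad\int_{s_0\le v\le1-\delta}(1-v)^{-d/2}\,d\sigma\le n^C. \tag{2.7}$$
The expression (2.6) is at most $C^n$, with $C$ independent of $\varepsilon$ and $\delta$. We can therefore fix $\delta$, independently of $\varepsilon$, so that the region $v>1-\delta$ contributes an exponentially small amount.

For $v\le1-\delta$, put $U=(t-\sum_{j\in L}\theta_j\xi_j)/\sqrt{1-v}$. Applying Proposition 1.3(a) to the coordinates outside $L$, we get
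$$\Phi_\theta(t)=\mathbb E\Phi(U)+O(\varepsilon^2/\delta),\qquad\sqrt{1-v}\,\varphi_\theta(t)=\mathbb E\varphi(U)+O(\varepsilon^2/\delta).$$
The variable $U$ has variance at least $s_0$ and a fourth moment bounded independently of $\varepsilon$. Hence $\operatorname{Var}\Phi(U)\ge c$, with $c$ independent of $\varepsilon$. For small $\varepsilon$, Lemma 2.1 bounds (2.6) by $(1-v)^{-d/2}e^{n\psi(\tau)-c'n}$. The second estimate in (2.7) completes the proof. ∎

### 2.3. The first moment

Let $(\theta,t)$ be typical. Proposition 1.3(b) and (2.4) give
$$\Phi_\theta(t)^m\varphi_\theta(t)^d\sim e^{n\psi(t)}\exp\Big(\frac{\kappa n}{8d}\int H_4\,d\nu\Big)=e^{n\psi(t)}e^{-3\kappa H/8}.$$
Proposition 1.4(b), for rows of type I and the projection onto all of $V$, gives $\mathbb E_{\theta,t}\Delta\sim De^{\kappa(H/4-1/8)}$. The two corrections multiply to $e^{-\kappa(H+1)/8}$. By (2.1) and Lemma 2.2,
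$$\mathbb EF/M=e^{-\kappa\tau^2/8}+o(1). \tag{2.8}$$

We need one more truncation. By (2.3), we can fix a new constant $\varepsilon>0$ with $\sum_{i\le4\varepsilon n}\binom ni=o(M)$. Call a typical facet *good* if at most $\varepsilon n$ indices $i\notin S$ satisfy
$$\big||\langle\theta,X_i\rangle|-\tau\big|\le\eta.$$
Under $\mathbb E_{\theta,t}$, these events have probability at most $C\eta$. They are independent of each other and of $\Delta$. Fix $\eta>0$ with $C\eta<\varepsilon/2$. Then typical facets which are not good contribute an exponentially small amount to (2.1).

Let $F^*$ be the number of good facets on $\Omega$, and zero on $\Omega^c$. We have shown that $\mathbb E(F-F^*)=o(M)$. It remains to prove
$$\mathbb E[F^*(F^*-1)]/M^2\le e^{-\kappa\tau^2/4}+o(1). \tag{2.9}$$
Indeed, (2.3), (2.8) and (2.9) give $\operatorname{Var}(F^*/M)\to0$, and the theorem follows.

### 2.4. Pairs of facets: proof of (2.9)

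Put $r=\langle\theta,\theta'\rangle$.

*Step 1: Nearly parallel facets.* Let $|r|>1-\delta$, where $\delta$ is a new constant with $8\delta C_1^2\le\varepsilon\eta^2$. On $\Omega$, for the appropriate sign,
$$\sum_i\langle\theta'\mp\theta,X_i\rangle^2\le2\delta C_1^2n.$$
So at most $\varepsilon n$ of these scalar products exceed $\eta/2$ in absolute value. If both facets are good, it follows that $|T\setminus S|\le2\varepsilon n$. Each $S$ admits only $o(M)$ such sets $T$. These pairs therefore contribute $o(1)$ to (2.9).

For the remaining pairs we use (2.2), keeping only the restrictions that both facets are typical and $|r|\le1-\delta$.

*Step 2: A rough comparison.* Write $\theta'=r\theta+\sqrt{1-r^2}\,\tilde\theta$. The frame $\Theta=(\theta,\tilde\theta)$ is flat. The points in $S\cap T$ are conditioned according to type I, and those in $S\setminus T$ according to type II. The points in $T\setminus S$ are of type II for another basis of the same plane.

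Let $g_{ii'}=g_{ii'}(r,t,t')$ be the Gaussian values of $w_{ii'}$. They are bounded below, so Proposition 1.3(b) gives $w_{ii'}=g_{ii'}(1+O(1/d))$.

The determinant $\Delta$ has rows $(1,Y_2,X^\perp)$. A $k$-dimensional subspace of $\mathbb R^2\oplus\Theta^\perp$ is the orthogonal sum of a subspace of $\Theta^\perp$ and at most two lines. By Proposition 1.4(a), the projection of such a row onto it has second moment at most $k+C$. Gram–Schmidt orthogonalization now yields
$$\mathbb E_*\Delta^2\le\prod_{k\le d}(k+C)\le n^CD^2,$$
and the same holds for $\Delta'$. Consequently, the integrand of (2.2) is at most $n^C$ times
$$\prod g_{ii'}^{n_{ii'}}=:e^{n\psi(t)+n\psi(t')+\Lambda}. \tag{2.10}$$
Note that $\Lambda=0$ when $r=0$.

*Step 3: Correlated normals.* Fix $\delta_1>0$ and let $\delta_1\le|r|\le1-\delta$. Put $y_i=t$ for $i\in S$, and let the other $y_i$ be independent standard normal variables conditioned to be less than $t$. With $U_i=(t'-ry_i)/\sqrt{1-r^2}$, we have
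$$\sum_{l\le d}\pi_l\prod g_{ii'}^{n_{ii'}}=\frac{e^{n\psi(t)}}{(1-r^2)^{d/2}}\;\mathbb E\bigg[\binom nd^{-1}\sum_{|T|=d}\ \prod_{i\in T}\varphi(U_i)\prod_{i\notin T}\Phi(U_i)\bigg].$$
Let $A$ and $B$ be the averages of $\Phi(U_i)$ and $\varphi(U_i)$ over $i\le n$. For every $w>0$, the inequality between the arithmetic and geometric means bounds the sum over $T$ by $w^{-d}(A+wB)^n$. Taking $w=\beta A/((1-\beta)B)$, we see that the expression in brackets is at most $(n+1)A^mB^d$.

Apply Lemma 2.1 to the empirical distribution of the $U_i$. It gives $A^mB^d\le e^{n\psi(\tau)}$ always. With probability $1-e^{-cn}$, at least $cn$ of the $y_i$ are smaller than $t-1$. Since $d$ of them equal $t$, the empirical variance of $\Phi(U_i)$ is then bounded below, and we gain a factor $e^{-c'n}$.

The density of $r$ is at most $C\sqrt d\,(1-r^2)^{(d-3)/2}$. Hence the region $\delta_1\le|r|\le1-\delta$ contributes an exponentially small amount to (2.2).

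*Step 4: The central region.* Put
$$x=\frac ln-\beta^2,\qquad R=\sqrt n\,r,\qquad J=\frac{\sqrt n\,x}{\beta(1-\beta)},\qquad\gamma=\frac{\beta\tau^2}{1-\beta}.$$
Let $\mu_1,\zeta_1$ be the values of $H_1,H_2$ at $t$, and let $\mu_0,\zeta_0$ be their Gaussian conditional means on $(-\infty,t)$. Primes refer to $t'$. Mehler's expansion of the bivariate normal density gives
$$\frac{g_{ii'}(r)}{g_{ii'}(0)}=1+r\mu_i\mu'_{i'}+\frac{r^2}2\zeta_i\zeta'_{i'}+O(|r|^3).$$
By (1.3) and (2.4), the following hold up to errors $O(n^{-2/5})$:
$$\beta\mu_1+(1-\beta)\mu_0=0,\qquad\mu_1-\mu_0=\frac\tau{1-\beta},$$
$$\beta\mu_1^2+(1-\beta)\mu_0^2=\gamma,\qquad\beta\zeta_1+(1-\beta)\zeta_0=-\beta.$$
Therefore
$$\Lambda=\gamma RJ+\tfrac12(\beta^2-\gamma^2)R^2+O\big((|r|+|x|+n^{-3/10})(1+R^2+J^2)\big).$$

For small $|r|$ and $|x|$, Stirling's formula approximates the density of $R$ by that of $N(0,1/\beta)$. It also approximates $\pi_l$ by $\varphi(J)$ times the mesh of $J$. In both cases the logarithmic error is of the same form as above. The total quadratic exponent is
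$$-\frac{\beta R^2}2-\frac{J^2}2+\gamma RJ+\frac{\beta^2-\gamma^2}2R^2=-\frac{(J-\gamma R)^2}2-\frac{\beta(1-\beta)}2R^2,$$
which is negative definite.

Choose $\delta_2$ so small that this form dominates the quadratic error terms for $|r|,|x|\le\delta_2$. For $|x|>\delta_2$ we have $\pi_l\le e^{-cn}$, while $\Lambda\le Cn|r|$. Such $x$ contribute an exponentially small amount on $|r|\le\delta_1$, once $\delta_1\le\delta_2$ is small enough.

It follows that everything outside the window $R^2+J^2\le\log^2n$ is negligible, even after multiplication by the factor $n^C$ from Step 2. Inside the window, a Gaussian integration gives
$$\sum_l\pi_l\int e^\Lambda\,\sigma(d\theta)\,\sigma(d\theta')\sim(1-\beta)^{-1/2}, \tag{2.11}$$
uniformly in typical $t,t'$. Given $r$, the frame $\Theta$ is uniform, and $\Lambda$ does not depend on it. So we may also assume that $\Theta$ is typical.

*Step 5: The exact comparison.* In the window, $r\to0$ and $l/d-\beta\to0$. For a typical frame,
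$$\sum_jH_4(\Theta_j,y)=\frac3d\big(H_4(y_1)+2H_2(y_1)H_2(y_2)+H_4(y_2)\big),$$
up to a polynomial with coefficients $o(1/d)$. By Proposition 1.3(b), the logarithm of $\prod(w_{ii'}/g_{ii'})^{n_{ii'}}$ equals, up to $o(1)$, the integral of this expression against $\frac{\kappa n}{24}\,\nu\otimes\nu$. By (2.4),
$$\prod(w_{ii'}/g_{ii'})^{n_{ii'}}\sim\exp\Big(\kappa\Big(-\frac{3H}4+\frac\beta4\Big)\Big). \tag{2.12}$$

It remains to compute $\mathbb E_*[\Delta\Delta']$. We expose the $l$ common points first. Their rows $(1,X_i^\perp)$ are of type I, with $h=2H+o(1)$, and lie in a space of dimension $d-1$. Let $\mathcal V$ be the volume they span, and let $P$ be the projection onto their orthogonal complement. Proposition 1.4(c) gives
$$\mathbb E_*\mathcal V^2\sim(d-1)\cdots(d-l)\,e^{\kappa\beta H}. \tag{2.13}$$
It also shows that all diagonal entries of $P$ equal $1-l/d+O(d^{-1/5})$, outside an event of negligible probability. By Proposition 1.4(a), the bound in Step 2 and the Cauchy–Schwarz inequality, that event contributes negligibly to $\mathbb E_*[\Delta\Delta']/D^2$. We work outside it.

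Given the common points, $\Delta$ and $\Delta'$ are independent. Apply $\Gamma^{-1/2}$ to the first two coordinates of every row of $\Delta$. This divides $\Delta$ by $\sqrt{\det\Gamma}$. The $d-l$ remaining rows become rows of type II, and by (2.4) their parameter $h$ satisfies
$$(1-\beta)h=(1-2\beta)H-\beta+o(1).$$

The common rows all begin with the same vector $a_*=(1,\tau+o(1))$. Put $\alpha^2=a_*^\top\Gamma^{-1}a_*$, and let $P_{00}$ be the diagonal entry of $P$ belonging to the constant coordinate. By the matrix determinant lemma, the squared volume of the transformed common rows is $\mathcal V^2(P_{00}+\alpha^2(1-P_{00}))$. The two factors produced by the transformation cancel, because
$$\det\Gamma\cdot(1-\beta+\beta\alpha^2)=\frac{\det\big((1-\beta)\Gamma+\beta a_*a_*^\top\big)}{1-\beta}=1+o(1).$$
Indeed, the matrix in the numerator is asymptotically the second moment matrix of $(1,y)$ under $\nu$, which is $\operatorname{diag}(1,1-\beta)$.

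Let $\tilde P$ project onto the orthogonal complement of the transformed common rows. The ranges of $P$ and $\tilde P$ both contain, with codimension at most two, the subspace of $\Theta^\perp$ orthogonal to all common $X_i^\perp$. Hence $\sum_j|\tilde P_{jj}-P_{jj}|\le4$, and Proposition 1.4(b) applies to $\tilde P$. The conditional mean of $\Delta$ is thus asymptotic to
$$\mathcal V\,\bar\chi_1\cdots\bar\chi_{d-l}\,\exp\Big(\kappa\Big(\frac{(1-2\beta)H-\beta}4-\frac{1-\beta}8\Big)\Big).$$
The same holds for $\Delta'$. Furthermore,
$$\frac{(d-1)\cdots(d-l)\,(\bar\chi_1\cdots\bar\chi_{d-l})^2}{D^2}=\frac{d-l}d\prod_{k=d-l+1}^{d-1}\frac k{\bar\chi_k^2}\sim(1-\beta)^{1/2}.$$
Together with (2.13), this gives
$$\frac{\mathbb E_*[\Delta\Delta']}{D^2}\sim(1-\beta)^{1/2}\exp\Big(\kappa\Big(\frac H2-\frac14-\frac\beta4\Big)\Big). \tag{2.14}$$

The product of (2.11), (2.12) and (2.14) is asymptotic to $e^{-\kappa(H+1)/4}=e^{-\kappa\tau^2/4}$. The remaining factor $e^{n\psi(t)+n\psi(t')}/Z^2$ has integral at most $1$. This proves (2.9), and hence Theorem 1.1. ∎

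## 3. Fourier estimates

### 3.1. Proof of Proposition 1.3

We use the following result of Rudelson and Vershynin [17, Theorem 1.1]. If a random vector has independent coordinates with densities bounded by $K$, then its orthogonal projection onto any $q$-dimensional subspace has density bounded by $(CK)^q$.

If $b\le b_0$ and $b_0$ is small, we can split $\{1,\dots,d\}$ into three blocks, each satisfying $\sum\Theta_j\Theta_j^\top\ge\frac14I$. A uniformly random splitting has this property with positive probability, by Chebyshev's inequality. Even after four indices are deleted, the contribution of each block to $Y$ has a bounded density.

Let $u$ be the characteristic function of $\xi$. It satisfies $|u(x)|\le e^{-c\min(1,x^2)}$. Put $\lambda_j=\langle\lambda,\Theta_j\rangle$ for $\lambda\in\mathbb R^q$. By Plancherel's theorem, the product of the $u(\lambda_j)$ over one block is bounded in $L^2(d\lambda)$. Use this for two of the blocks, and the pointwise bound for the third. For every set $E$ of at most four indices we obtain
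$$\int_{|\lambda|>L}\prod_{j\notin E}|u(\lambda_j)|\,d\lambda\le Ce^{-c\min(L^2,\,b^{-2})}. \tag{3.1}$$

*Proof of (a).* Since $\mathbb E\xi^3=0$, we have $\log u(x)=-x^2/2+O(x^4)$ near zero. Therefore
$$\Big|\prod_ju(\lambda_j)-e^{-\lambda^2/2}\Big|\le Cs\lambda^4e^{-\lambda^2/4}\qquad\text{for }|\lambda|\le c/b.$$
By (3.1), the other frequencies contribute at most $Ce^{-c/b^2}\le Cb^4\le Cs$. Fourier inversion gives the first estimate.

The left-hand side of the second estimate is at most
$$\sum_j\int|(u''+u)(\lambda_j)|\prod_{i\ne j}|u(\lambda_i)|\,d\lambda.$$
We have $|(u''+u)(x)|\le C\min(1,x^2)$. Sum over $j$ in one block, and let $\Xi$ be the sum of $\min(1,\lambda_j^2)$ over that block. The factors belonging to the block contribute at most $C\Xi e^{-c\Xi}\le C$. The product over the other two blocks has bounded integral. ∎

*Proof of (b).* By (3.1), the frequencies $|\lambda|>\log n$ are negligible. For the others,
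$$\prod_ju(\lambda_j)=e^{-|\lambda|^2/2}\Big(1+\frac\kappa{24}\sum_j\lambda_j^4+\tilde O(d^{-3/2})\Big). \tag{3.2}$$
Fourier inversion gives the formula for the density. Integration over $|y|\le\log n$ costs only powers of $\log n$.

If $|Y|>\log n$, then the contribution of some block has length greater than $\frac13\log n$. By sub-Gaussianity, this event has negligible probability. The corresponding integral along a line is negligible too, because the contribution of another block has a bounded density in the direction normal to the line. ∎

### 3.2. Moments of a row

For a row of either type, put $h_j=\mathbb EH_2(\Theta_j,G)$, with $G$ as in Section 1.3. Then $|h_j|\le C|\Theta_j|^2$ and $\sum_jh_j=h$.

**Lemma 3.1.** *Let $P$ project onto a subspace of $V$ of dimension $k\ge1$, and let $Q=|Pz|^2$.*

*(i) For every fixed $p$ and every unit vector $e$, we have $\|\langle e,z\rangle\|_p\le C_p$ and $\|Q-k\|_p\le C_p\sqrt k$.*

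*(ii) We have $\mathbb EQ=k+\frac\kappa2\sum_jP_{jj}h_j+\tilde O(d^{-1/2})$.*

*(iii) We have $\mathbb E(Q-k)^2=2k+\kappa\sum_jP_{jj}^2+O(\sqrt k)+\tilde O(kd^{-1/2})$.*

*(iv) If $k$ is fixed and the largest diagonal entry of $P$ tends to zero, then $\mathbb E\sqrt Q\to\bar\chi_k$.*

*Proof.* Let $A$ be the $d\times d$ block of $P$. Then $A\Theta=0$, and both $\operatorname{tr}A$ and $\operatorname{tr}A^2$ equal $k+O(1)$. We can write
$$Q-k=(X^\top AX-\operatorname{tr}A)+2a^\top P'X^\perp+(a^\top P''a-\operatorname{tr}P''), \tag{3.3}$$
where the blocks $P'$ and $P''$ have rank at most two and norm at most one.

(i) The normalizing constant of the conditioning is bounded below, by Proposition 1.3(b). Hence the conditional law of the coordinates in any two of the three blocks is at most $C$ times their unconditional law, because the third block contributes a bounded density. Split linear forms into three parts, and quadratic forms into nine parts, according to the blocks. Each linear part is sub-Gaussian, and the Hanson–Wright inequality [19, Theorem 6.2.1] applies to each quadratic part. This proves (i). It also shows that the last two terms of (3.3) are bounded in every $L^p$.

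(ii), (iii) We compute conditional moments by Fourier inversion of $\mathbb E[\mathcal Q(X)e^{i\langle\lambda,Y\rangle}]$, where $\mathcal Q$ is a polynomial of degree at most four. Each monomial involves at most four coordinates, so (3.1) allows us to assume $|\lambda|\le\log n$.

Weight the law of the $j$th coordinate by $e^{i\lambda_j\xi}/u(\lambda_j)$. The result is a complex product measure of total mass one, whose coordinate cumulants are
$$c_{1j}=i\lambda_j+O(|\lambda_j|^3),\qquad c_{2j}=1-\frac\kappa2\lambda_j^2+O(|\lambda_j|^3),$$
$$c_{3j}=O(|\lambda_j|),\qquad c_{4j}=\kappa+O(|\lambda_j|).$$
Here $\lambda_j=\tilde O(d^{-1/2})$. The vector $(i\lambda_j)_j$ lies in the complex span of $\Theta$. So the mean of $X^\perp$ under this measure has norm $\tilde O(1/d)$, and so does $v=Ac_1$.

The usual formulas for the moments of a quadratic form are algebraic identities, and remain valid for complex measures. The mean of $X^\top AX-\operatorname{tr}A$ is
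$$\sum_jA_{jj}(c_{2j}-1)+c_1^\top Ac_1=-\frac\kappa2\sum_jA_{jj}\lambda_j^2+\tilde O(d^{-1/2}).$$
Its second central moment is
$$2\sum_{i,j}A_{ij}^2c_{2i}c_{2j}+\sum_j\big(A_{jj}^2c_{4j}+4A_{jj}v_jc_{3j}+4v_j^2c_{2j}\big)=2\operatorname{tr}A^2+\kappa\sum_jA_{jj}^2+\tilde O(kd^{-1/2}).$$
The square of the mean is absorbed by the last error term.

Multiply by (3.2) and invert the Fourier transform. This turns $-\lambda_j^2e^{-|\lambda|^2/2}$ into $H_2(\Theta_j,y)\varphi_q(y)$. For type II, also integrate over the second coordinate; values below $-\log n$ are negligible by the proof of (i). In (3.3), the middle term has mean $\tilde O(1/d)$ and the last term has mean zero, which gives (ii). Being bounded in $L^2$, these two terms change the second moment by $O(\sqrt k)$, which gives (iii).

(iv) In an orthonormal basis of the range of $P$, we have $Pz=B^\top X+o(1)$ in $L^2$. Here $B$ is a $d\times k$ matrix with $B^\top\Theta=0$ and $B^\top B\to I$, and its rows satisfy $\max_j|B_j|\to0$. For fixed $\omega\in\mathbb R^k$,
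$$\prod_ju(\lambda_j+\langle\omega,B_j\rangle)\to e^{-|\lambda|^2/2-|\omega|^2/2}$$
locally uniformly in $\lambda$.

The bound (3.1) remains true with these shifts, with a constant depending on $\omega$. Indeed, each shifted block product is the Fourier transform of a function dominated by the density of the block. Moreover,
$$\min(1,\lambda_j^2)\le2\min\big(1,(\lambda_j+\langle\omega,B_j\rangle)^2\big)+2\langle\omega,B_j\rangle^2.$$
Fourier inversion, together with the tightness of $Y$, shows that the conditional law of $Pz$ tends to $N(0,I_k)$. Part (i) gives the uniform integrability needed for convergence of the means. ∎

## 4. Proof of Proposition 1.4

Part (a) follows from Lemma 3.1(i) and (ii), since $\sum_j|h_j|\le C$. For (b) and (c) we write the volume as a product of successive distances. This is Girko's method of perpendiculars, used for matrices with independent entries in [3, 15].

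Start from a projection $P_{k_0}$ of rank $k_0\ge cd$. In (b) this is $P$, and in (c) it is the projection onto $V$. Given $P_k$, take the next row $z$ and put $Q_k=|P_kz|^2$. Obtain $P_{k-1}$ by removing the direction of $P_kz$ from the range of $P_k$; if $P_kz=0$, remove any direction. The volume in question is the product of the $\sqrt{Q_k}$. Write $\mathbb E_k$ for the conditional expectation given all earlier rows.

*Step 1: The diagonal of $P_k$.* Let $e$ be a coordinate vector of $\mathbb R^\ell\oplus\mathbb R^d$ with $P_ke\ne0$. Put
$$\rho_k=\frac{\langle e,P_ke\rangle}k,\qquad w=\frac{P_ke}{|P_ke|},\qquad\eta_k=\frac{\langle w,z\rangle^2}{Q_k}\in[0,1].$$
Then $\rho_{k-1}=\rho_k\,\frac k{k-1}(1-\eta_k)$. If $Q_k=0$, we use this identity to define $\eta_k$.

We have $\eta_k\le2\langle w,z\rangle^2/k+\mathbf 1\{Q_k<k/2\}$ and $|\eta_k-\langle w,z\rangle^2/k|=\eta_k|Q_k-k|/k$. Lemma 3.1(i), together with Lemma 3.1(ii) in rank one, therefore gives
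$$(\mathbb E_k\eta_k^p)^{1/p}\le\frac{C_p}k,\qquad\mathbb E_k\eta_k=\frac1k+O(k^{-3/2})+\tilde O\Big(\frac1{k\sqrt d}\Big).$$
By Burkholder's inequality, the partial sums of $\eta_k-1/k$ over $k\ge\sqrt d$ are $O(d^{-1/4})$ in every $L^p$. The sum of the $\eta_k^2$ over this range is $O(d^{-1/2})$ in every $L^p$. Taking logarithms and using a union bound, we find an event $\mathcal G$ with negligible complement on which
$$\rho_k=\rho_{k_0}\big(1+O(d^{-1/5})\big)\quad\text{for all coordinate vectors and all }\sqrt d\le k\le k_0. \tag{4.1}$$
This proves the last assertion of (c). Since $P_{k-1}\le P_k$, it also shows that on $\mathcal G$ all diagonal entries of $P_k$ are $O(d^{-1/2})$ for $k<\sqrt d$.

*Step 2: The conditional means.* For $x\ge-1$ we have $|\sqrt{1+x}-1-x/2+x^2/8|\le C|x|^3$. Write $\rho_{k,j}=(P_k)_{jj}/k$. Lemma 3.1 gives
$$\frac{\mathbb E_k\sqrt{Q_k}}{\bar\chi_k}=1+\frac\kappa4\sum_j\rho_{k,j}h_j-\frac\kappa8\sum_j\rho_{k,j}^2+O(k^{-3/2})+\tilde O\Big(\frac1{k\sqrt d}\Big), \tag{4.2}$$
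$$\frac{\mathbb E_kQ_k}k=1+\frac\kappa2\sum_j\rho_{k,j}h_j+\tilde O\Big(\frac1{k\sqrt d}\Big). \tag{4.3}$$

In both (b) and (c), the initial projection satisfies $\sum_j(\rho_{k_0,j}-1/d)^2=o(1/d)$. By (4.1), the same holds on $\mathcal G$ uniformly for $k\ge\sqrt d$. Since $\sum_jh_j^2\le Cs\le C/d$, for these $k$ we have
$$\sum_j\rho_{k,j}h_j=\frac{h+o(1)}d,\qquad\sum_j\rho_{k,j}^2=\frac{1+o(1)}d.$$

For $k<\sqrt d$, both sums are $O(1/(k\sqrt d))$ on $\mathcal G$. The product of (4.2) over $K<k<\sqrt d$ is therefore $1+O(K^{-1/2})+o(1)$. Each factor with $k\le K$ tends to $1$, by Lemma 3.1(iv). Let $n\to\infty$ and then $K\to\infty$. Uniformly on $\mathcal G$, we obtain
$$\prod_{k\le k_0}\frac{\mathbb E_k\sqrt{Q_k}}{\bar\chi_k}\sim\exp\Big(\kappa\,\frac{k_0}d\Big(\frac h4-\frac18\Big)\Big)\quad\text{in (b)}, \tag{4.4}$$
$$\prod_{N-l<k\le N}\frac{\mathbb E_kQ_k}k\sim\exp\Big(\frac{\kappa lh}{2d}\Big)\quad\text{in (c)}. \tag{4.5}$$

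*Step 3: Taking expectations.* Let $p=1/2$ in (b) and $p=1$ in (c). Put
$$\mathcal M=\prod_k\frac{Q_k^p}{\mathbb E_kQ_k^p},$$
where the product runs over the relevant range of $k$. This is the final value of a martingale with mean one. Lemma 3.1 gives $\mathbb E_kQ_k^{2p}\le(1+C/k)(\mathbb E_kQ_k^p)^2$, so $\mathbb E\mathcal M^2\le n^C$. It follows that $\mathbb E[\mathcal M\mathbf 1_{\mathcal G}]\to1$. By (4.4) and (4.5), the expectation of $\prod Q_k^p$ over $\mathcal G$ has the asymptotics claimed in (b) and (c).

Finally, part (a) bounds $\mathbb E\prod Q_k^{2p}$ by $n^C$ times the square of the claimed expression. By the Cauchy–Schwarz inequality, the contribution of $\mathcal G^c$ is negligible relative to that expression. ∎

## References

[1] R. Adamczak, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann. Restricted isometry property of matrices with independent columns and neighborly polytopes by random sampling. *Constr. Approx.* 34 (2011).

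[2] F. Affentranger and R. Schneider. Random projections of regular simplices. *Discrete Comput. Geom.* 7 (1992).

[3] Z. Bao, G. Pan and W. Zhou. The logarithmic law of random determinant. *Bernoulli* 21 (2015).

[4] I. Bárány and V. Vu. Central limit theorems for Gaussian polytopes. *Ann. Probab.* 35 (2007).

[5] Y. M. Baryshnikov and R. A. Vitale. Regular simplices and Gaussian samples. *Discrete Comput. Geom.* 11 (1994).

[6] M. Bayati, M. Lelarge and A. Montanari. Universality in polytope phase transitions and message passing algorithms. *Ann. Appl. Probab.* 25 (2015).

[7] G. Bonnet and E. O'Reilly. Facets of spherical random polytopes. arXiv:1908.04033.

[8] K. J. Böröczky, G. Lugosi and M. Reitzner. Facets of high-dimensional Gaussian polytopes. arXiv:1808.01431.

[9] S. Brazitikos and M. Pafis. Many facets in random polytopes from product and log-concave measures. arXiv:2608.26692.

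[10] D. L. Donoho and J. Tanner. Counting faces of randomly projected polytopes when the projection radically lowers dimension. *J. Amer. Math. Soc.* 22 (2009).

[11] D. L. Donoho and J. Tanner. Observed universality of phase transitions in high-dimensional geometry, with implications for modern data analysis and signal processing. *Philos. Trans. R. Soc. A* 367 (2009).

[12] D. Hug, G. O. Munsonius and M. Reitzner. Asymptotic mean values of Gaussian polytopes. *Beiträge Algebra Geom.* 45 (2004).

[13] Z. Kabluchko and D. Zaporozhets. Absorption probabilities for Gaussian polytopes and regular spherical simplices. *Adv. Appl. Probab.* 52 (2020).

[14] B. Leroux and L. Rademacher. Estranged facets and $k$-facets of Gaussian random point sets. arXiv:2307.00687.

[15] H. H. Nguyen and V. Vu. Random matrices: law of the determinant. *Ann. Probab.* 42 (2014).

[16] S. Oymak and J. A. Tropp. Universality laws for randomized dimension reduction, with applications. *Inf. Inference* 7 (2018).

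[17] M. Rudelson and R. Vershynin. Small ball probabilities for linear images of high-dimensional distributions. *Int. Math. Res. Not.* (2015).

[18] A. M. Vershik and P. V. Sporyshev. Asymptotic behavior of the number of faces of random polyhedra and the neighborliness problem. *Selecta Math. Soviet.* 11 (1992).

[19] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
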